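# Higher string operations with several outputs and a linear bound in the genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamanoi proved that the loop coproduct of a closed oriented manifold takes values in the multiples of the class of constant loops, and that TQFT string operations with three or more outputs vanish. We extend these results to the operations parametrized by the full homology of mapping class groups, stable or not. Every such operation with at least two outputs has values in the multiples of the constant loop class. An operation of genus $g$ vanishes if it has more than $4g+2$ outputs. Linear growth is the correct order: every even-dimensional sphere has a nonzero operation of genus $g\ge2$ with $2g-2$ outputs, and none with more than $2g+2$.

**Contents**

1. Introduction and the image of operations with several outputs
2. Transfer maps of graphs and an Euler class formula
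3. Weights and the vanishing theorem
4. A state sum for even spheres
5. Pants decompositions and nontrivial operations

## §1. Introduction and the image of operations with several outputs

Let $M$ be a connected closed oriented smooth manifold of dimension $d\ge1$ and Euler characteristic $\chi$. Write $[c_0]\in H_0(LM)$ for the class of a constant loop. Let $\Gamma_{g,p+q}$ be the mapping class group of a connected genus $g$ surface with $p\ge0$ incoming and $q\ge1$ outgoing parametrized boundary circles. A class $\alpha\in H_k(\Gamma_{g,p+q})$ gives a *higher string operation*
$$\mu_\alpha:H_*\bigl((LM)^p\bigr)\longrightarrow H_{*+k-d(2g+p+q-2)}\bigl((LM)^q\bigr).$$
The case $k=0$ is the TQFT of Cohen and Godin [CG]. Operations for all $k$ were first constructed by Godin [G]. We use Bianchi's chain-level construction [B2], recalled in §2. The two constructions are expected to agree, and we make no use of this.

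Refining an observation of Sullivan [S], Tamanoi [T1] showed that the loop coproduct has image in $\mathbb Z[c_0]\times[c_0]$; see also Menichi [M]. He deduced that the operations with $k=0$ vanish if $g\ge1$ or $q\ge3$. In [T2] he proved that classes in the image of genus stabilization act trivially. The following theorem puts no condition on the class $\alpha$.

**Theorem A.** *Let $\alpha\in H_k(\Gamma_{g,p+q})$, with $k$ and $p$ arbitrary.*

(1) *If $q\ge4g+3$, then $\mu_\alpha=0$.*

(2) *Suppose that $M$ is simply connected and $H^*(M;\mathbb Q)$ is generated by one element, or that every map $S^1\times N\to M$ with $N$ a closed oriented $(d-1)$-manifold has degree zero. If $q\ge2g+3$, then $\mu_\alpha=0$.*

For $g=0$ this is Tamanoi's bound $q\ge3$, now in every degree. The starting point of the proof is an extension of his description of the coproduct.

**Theorem B.** (1) *For every $\alpha\in H_k(\Gamma_{g,p+q})$ with $q\ge2$, there is a homomorphism $n_\alpha:H_*((LM)^p)\to\mathbb Z$ such that*
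$$\mu_\alpha(a)=\chi^{q-1}\,n_\alpha(a)\,[c_0]\times\cdots\times[c_0].$$
*In particular, $\mu_\alpha(a)=0$ unless $\chi\ne0$ and $|a|=d(2g+p+q-2)-k$.*

(2) *For every $\beta\in H_*(\Gamma_{g,(p+1)+1})$ and every $a$, the class $\chi\,\mu_\beta(a\times[c_0])$ is a multiple of $[c_0]$.*

Part (2) contains the torsion statements of [T1] for $[c_0]\cdot a$ and $\{[c_0],a\}$. The next result shows that the bound in Theorem A has to grow linearly with the genus.

**Theorem C.** *Let $M=S^d$ with $d\ge2$ even, let $g\ge2$, and put $n=2g-2$. There is a class $\alpha\in H_{6n}(\Gamma_{g,5n+n})$ with $\mu_\alpha\ne0$.*

Thus, if $q(g)$ is the largest number of outputs of a nonzero genus $g$ operation on any manifold, then
$$2g-2\le q(g)\le4g+2.$$
For an even sphere the corresponding number lies between $2g-2$ and $2g+2$. We have not determined $q(g)$ exactly, and we do not know whether the hypothesis of Theorem A(2) can be dropped.

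Wahl [W] found nonzero operations on the loop homology of spheres for surfaces with many boundary circles. These are parametrized by Sullivan diagrams, which model a compactification of moduli space. The classes in Theorem C come from moduli space itself.

Theorem B needs only the sewing axiom and Tamanoi's formula for the coproduct of the unit, so it holds for Godin's operations as well. We prove it at once.

*Proof of Theorem B.* The cylinder with two outgoing circles gives the class $\chi[c_0]\times[c_0]$ [T1, (3-2)]. Let $\alpha_j$ be the class $\alpha$, with every outgoing circle except the $j$th declared incoming. Sewing such cylinders to the $q-1$ new inputs induces an isomorphism of mapping class groups and recovers $\alpha$. Hence, for every $j$,
$$\mu_\alpha(a)=[c_0]\times\cdots\times y_j\times\cdots\times[c_0],\qquad y_j=\chi^{q-1}\mu_{\alpha_j}\bigl(a\times[c_0]^{\times(q-1)}\bigr),$$
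with $y_j$ in the $j$th place.

Project the expressions for $j=1$ and $j=2$ to the first factor. This gives $y_1=\operatorname{aug}(y_2)[c_0]$, where $\operatorname{aug}$ is induced by the map to a point. So (1) holds with
$$n_\alpha(a)=\operatorname{aug}\mu_{\alpha_1}\bigl(a\times[c_0]^{\times(q-1)}\bigr).\tag{1-1}$$
The statement about $y_1$ for $q=2$ is (2). ∎

In §2 we express $n_\alpha$ through a product of $q-1$ orientation classes. In §3 we show that a long enough product is killed, which proves Theorem A. In §4 we describe the operations of a sphere by a state sum, and in §5 we evaluate it to prove Theorem C.

The theorems concern integral homology. By Theorem B they can be checked rationally, and we may assume $\chi\neq0$. From now on the coefficients are $\mathbb Q$, $\chi\ne0$, and $d$ is even. Tensor products and limits of complexes are derived.

## §2. Transfer maps of graphs and an Euler class formula

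Write $M^X=\operatorname{Map}(X,M)$. A *graph cobordism* is a cospan $Y\to W\leftarrow X$ in which $W$ is obtained from $X$ by attaching finitely many cells of dimension at most one. Graph cobordisms form a symmetric monoidal $\infty$-category $\mathrm{GrCob}$, with composition by pushout. We use the following results.

**(G1)** [B2, Theorem A] The functor $X\mapsto C_*(M^X)$ extends to a symmetric monoidal functor on a linearization of $\mathrm{GrCob}^{op}$. A graph cobordism acts by a map $C_*(M^X)\to C_*(M^Y)$ of degree $d\chi(W,X)$. Attaching a $0$-cell acts by cross product with $[M]$, and attaching a $1$-cell acts by intersection with the diagonal. The linearization is twisted by the $d$th power of a determinant, which is trivial for even $d$.

**(G2)** [B2, Theorem B] On aspherical spaces, $\mathrm{GrCob}$ is a subcategory of the $\infty$-category of cospans of spaces. In particular, a bundle of connected surfaces with $q\ge1$ is a family of graph cobordisms. This defines $\mu_\alpha$.

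**(G3)** Let $\mathfrak M(X)$ be the space of graph cobordisms with $Y=\emptyset$. It is the homotopy colimit of the spaces $\mathfrak M(S)$ over the category $\mathrm{Fin}_{/X}$ of finite sets $S\to X$ [BZ, §3]. The space $\mathfrak M(S)$ is the classifying space of the category of finite graphs having $S$ among their vertices. The morphisms collapse disjoint trees, each meeting $S$ at most once [B1, B2].

For a graph cobordism with $Y=W$, dualizing (G1) gives a *transfer map* $\tau_W:C^*(M^W)\to C^*(M^X)$.

**Lemma 2.1.** *If $X$ is a finite disjoint union of circles and points, then $\tau_W$ is a map of $C^*(M^X)$-modules, naturally in $W\in\mathfrak M(X)$.*

*Proof.* With respect to disjoint union, the fold maps make $X$ a commutative algebra and $X\to W$ a map of $X$-modules. The squares expressing linearity compare $X^{\sqcup r}\sqcup X\to X$ with $X^{\sqcup r}\sqcup W\to W$, and they are all pushouts. A natural transformation whose naturality squares are pushouts can be reversed in the category of cospans. So $W=W\leftarrow X$ is a map of $X$-modules there, naturally in $W$. By (G2) the same holds in $\mathrm{GrCob}$. Apply (G1) and dualize. ∎

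For a family $W$ over a space $B$, we obtain a map
$$\tau_W:H^*(\operatorname{Map}_B(W,M))\to H^*(B\times M^X).$$
Let $x\in H^d(M)$ be the orientation class. A section $w$ of $W$ gives, by evaluation, a class $x(w)$ on the fibrewise mapping space.

**Proposition 2.2.** *Let $B=B\Gamma_{g,p+q}$, and let $X$ be the union of the incoming circles. Let $W$ be the universal surface with the outgoing circles $2,\dots,q$ collapsed to points $w_2,\dots,w_q$. Then*
$$n_\alpha(a)=\bigl\langle\tau_W\bigl(x(w_2)\cdots x(w_q)\bigr),\ \alpha\times a\bigr\rangle.\tag{2-1}$$

*Proof.* In (1-1), write $[c_0]=s_*(x\cap[M])$, where $s:M\to LM$ is the inclusion of constant loops. Precomposition with $s_*$ collapses the corresponding circle. It therefore turns the surface into $W$, regarded as a graph cobordism on $X'=X\sqcup\{w_2,\dots,w_q\}$.

By Lemma 2.1 for $X'$, the cap products with $x$ become insertions of the classes $x(w_j)$. The remaining cross product with $[M]^{\times(q-1)}$ is the graph cobordism $X'=X'\leftarrow X$. Composing with it gives $W$ as a graph cobordism on $X$. ∎

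## §3. Weights and the vanishing theorem

For a space $Y$, let $R(Y)$ be the free commutative algebra on $C_*(Y)$, with $C_j(Y)$ placed in cohomological degree $d-j$. We call its grading by word length the *weight*. As $R(Y)$ is the tensor of the algebra $\mathbb Q[x]$ with the space $Y$, there are algebra maps $R(Y)\to C^*(M^Y)$, natural in $Y$.

In particular $C_*(LM)$ is a module over
$$R=R(S^1)=\mathbb Q[x]\otimes\Lambda[\xi].$$
Here $x$ is pulled back by the base point map, and $\xi\in H^{d-1}(LM)$ is the integral of $x$ along the loop.

**Lemma 3.1.** *For each $a\in H_*(LM)$ there is $a'\in H_*(LM)$ with $\xi\cap a=x\cap a'$ and $\xi\cap a'=0$.*

*Proof.* We have $x\cap a=[c_0]\cdot a$, which lies in $\mathbb Q[c_0]$ by Theorem B(2). The rotation $S^1\times LM\to LM$ pulls $x$ back to $1\times x+\{S^1\}\times\xi$. So, with $\Delta$ the BV operator,
$$\xi\cap a=\pm\Delta(x\cap a)\pm x\cap\Delta a.$$
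Since $\Delta[c_0]=0$, this equals $\lambda[c_0]$ for some $\lambda\in\mathbb Q$. Take $a'=\lambda s_*[M]$, and note that $s^*\xi=0$. ∎

Lemma 3.1 holds only in homology. The following algebraic lemma controls the error on the chain level.

Let $D=\mathbb Q[x_0]/(x_0^2)$ and $\Lambda=\Lambda[\zeta_1,\dots,\zeta_p]$, with zero differential and all generators of weight one. Let $P_i$ be the free $\Lambda[\zeta_i]$-module on $e_i$ of weight $0$ and $f_i$ of weight $1$, with $\partial f_i=\zeta_ie_i$. Put $P=\bigotimes P_i$ and $e=\bigotimes e_i$.

**Lemma 3.2.** *Let $N$ be a differential $D\otimes\Lambda$-module graded by nonnegative weights. Suppose that $N\otimes_{D\otimes\Lambda}\mathbb Q$ is acyclic in weights greater than $r$.*

(1) *If $u\in H(N)$ has weight at least $2r+2$, then $u\otimes e=0$ in $H(N\otimes_\Lambda P)$.*

(2) *The complex $N\otimes_\Lambda\mathbb Q$ is acyclic in weights at least $r+2$.*

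*Proof.* By induction on the weight, replace $N$ by a minimal semifree resolution $T\otimes D\otimes\Lambda$. Its differential strictly lowers the weight of the factor $T$. Also $T\cong H(N\otimes_{D\otimes\Lambda}\mathbb Q)$ lies in weights $0,\dots,r$. Part (2) follows, because $N\otimes_\Lambda\mathbb Q=T\otimes D$.

For (1), consider a homogeneous tensor in $N\otimes_\Lambda P=T\otimes D\otimes P$. Let $j$ be the weight of its factor in $T$, and let $\nu$ be the number of indices $i$ for which its factor in $P_i$ has weight exactly one. Let $K$ be spanned by the tensors with $\nu>j$.

The differential of $P$ preserves $j$ and $\nu$. A term of the remaining differential that lowers $j$ by $l$ multiplies by at most $l$ of the $\zeta_i$, so it lowers $\nu$ by at most $l$. Thus $K$ is a subcomplex.

Filter $K$ by $j$. The filtration is finite, and the associated graded complex splits according to the weights in the $P_i$. Since $\nu\ge1$, each summand has the acyclic complex $\langle f_i,\zeta_ie_i\rangle$ as a tensor factor. Hence $K$ is acyclic.

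Finally, $u\otimes e$ is represented by a sum of terms $t\otimes x_0^\epsilon\otimes\zeta_Ie$ with $\epsilon\le1$ and $j+\epsilon+|I|\ge2r+2$. For such a term $\nu=|I|\ge r+1>j$. So this cycle lies in $K$ and is a boundary. ∎

*Proof of Theorem A.* We may take $a=a_1\times\cdots\times a_p$, and we show that (2-1) vanishes.

Let $w_1$ be the base point of the remaining outgoing circle of $W$, and put $x_0=x(w_1)$. Since $H^{2d}(M)=0$, the map $\mathbb Q[x]\to C^*(M)$ factors through $\mathbb Q[x]/(x^2)$. This gives maps
$$R(W_b)\otimes_{\mathbb Q[x_0]}D\to C^*(M^{W_b}),$$
natural in $b\in B$. Let $\mathcal R$ be the limit of their sources over $B$, taken in each weight. It is an algebra over $D\otimes R^{\otimes p}$. The class $x(w_2)\cdots x(w_q)$ comes from a class $u\in H(\mathcal R)$ of weight $q-1$.

By Lemma 2.1, the transfer followed by evaluation on $\alpha$ defines a pairing
$$\mathcal R\otimes_{R^{\otimes p}}C_*(LM)^{\otimes p}\longrightarrow\mathbb Q\tag{3-1}$$
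whose value on $u\otimes a$ is $\pm n_\alpha(a)$.

Adjoin to $R$ an exterior generator $\theta$ of degree $-1$ and weight $0$. Put $R'=R\otimes\Lambda[\theta]$ and $\zeta=\xi-x\theta$. Then $N=\mathcal R\otimes\Lambda[\theta_1,\dots,\theta_p]$ is a $D\otimes\Lambda$-module through $\zeta_i=\xi_i-x_i\theta_i$.

We claim that Lemma 3.2 applies with $r=2g$. Over a single point $b$, the corresponding module has cohomology
$$D\otimes\Lambda[H_1(W_b)]\otimes\Lambda[\theta_1,\dots,\theta_p].$$
Here every $x_i$ acts as $x_0$, and $\xi_i$ is the class of the $i$th incoming circle. These circles are independent in $H_1(W_b)$, and the quotient by them has dimension $2g$. So the cohomology is free over $D\otimes\Lambda$ on generators of weight at most $2g$. The functor $-\otimes_{D\otimes\Lambda}\mathbb Q$ commutes with the limit over $B$, because $\mathbb Q$ has a resolution with finitely many generators in each weight. This proves the claim.

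(1) The $R$-module $R'\otimes_{\Lambda[\zeta]}P_i$ is semifree on $e_i,\theta e_i,f_i,\theta f_i$, with
$$\partial f_i=\xi e_i-x\,\theta e_i,\qquad\partial(\theta f_i)=\xi\,\theta e_i.$$
By Lemma 3.1, it has an $R$-linear chain map to $C_*(LM)$ sending $e_i$ and $\theta e_i$ to cycles representing $a_i$ and $a_i'$. Hence the class $u\otimes a$ in (3-1) is the image of $u\otimes e\in H(N\otimes_\Lambda P)$. By Lemma 3.2(1), it vanishes when $q-1\ge4g+2$.

(2) Let $\Omega=R'/(\zeta)=\mathbb Q[x]\otimes\Lambda[\theta]$. Suppose that each $a_i$ is the image of $1$ under an $R$-linear map $\Omega\to C_*(LM)$. Then $u\otimes a$ comes from $N\otimes_\Lambda\mathbb Q$, and it vanishes for $q-1\ge2g+2$ by Lemma 3.2(2). It therefore suffices to find an $\Omega$-module with an $R$-linear map to $C_*(LM)$ that is onto in homology.

If all maps from products with a circle to $M$ have degree zero, then $\xi=0$ in $H^*(LM)$ by Thom's representability theorem. Then $R\to C^*(LM)$ factors up to homotopy through $\Omega/(\theta)$, and $C_*(LM)$ itself is such a module.

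Now let $M$ be simply connected with $H^*(M)=\mathbb Q[z]/(z^{h+1})$. Up to a scalar, $x=z^h$ and $\xi=hz^{h-1}\bar z$ in the model
$$\mathbb Q[z]/(z^{h+1})\otimes\Lambda[\bar z]\otimes\mathbb Q[\bar y],\qquad\partial\bar y=(h+1)z^h\bar z,$$
of $LM$ [VS]. Sending $\bar z$ to $z\theta/h$ defines a map of $R$-algebras to the $\Omega$-algebra $\mathbb Q[z]/(z^{h+1})\otimes\Lambda[\theta]\otimes\mathbb Q[\bar y]$ with zero differential.

The cohomology of the source has the basis $1$, $z^i\bar y^j$, $z^{i-1}\bar z\bar y^j$, where $1\le i\le h$ and $j\ge0$. The images of these classes are independent. So the dual map is onto in homology, as required. ∎

## §4. A state sum for even spheres

Let $M=S^d$ and $A=H^*(M)=\mathbb Q[x]/(x^2)$. For a finite set $S$, we write $x_s$ for the generators of $A^{\otimes S}$, each of weight one. Let $X$ be a finite disjoint union of circles. By formality of $S^d$ and the Eilenberg–Moore theorem,
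$$C^*(M^X)\simeq\operatorname*{hocolim}_{S\in\mathrm{Fin}_{/X}}A^{\otimes S}.\tag{4-1}$$
For $X=S^1$, the weight $r$ summand is a shift of $C_*(T^r,\nabla)_{\mathfrak S_r}$, where $\nabla$ is the fat diagonal of the torus $T^r$. We use two homology classes of $LM$, each viewed as a functional supported in one weight:

- $b\in H_{d-1}(LM)$ is the generator of $H^1(T^1)$.
- $v\in H_{3d-2}(LM)$ is the $\mathfrak S_3$-invariant class in $H^2(T^3,\nabla)$ dual to the two circles
$$(\varphi_2-\varphi_1,\varphi_3-\varphi_1)=\pm(2\pi/3,-2\pi/3),\tag{4-2}$$
cooriented by $\pm\,d(\varphi_2-\varphi_1)\wedge d(\varphi_3-\varphi_1)$.

The signs of the coorientations are opposite because the transposition $(23)$ exchanges the circles and reverses this form.

By (G3), $\mathfrak M(X)$ is the classifying space of a category $\mathcal C(X)$ of pairs $(S\to X,\ G\supset S)$. A morphism consists of a morphism $S\to S'$ in $\mathrm{Fin}_{/X}$ and a collapse $G\cup_SS'\to G'$. Call the vertices outside $S$ *inner*.

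Adapting Turaev's terminology [Tu], an *Euler structure* is an integer function $\varepsilon$ on the half-edges of $G$ whose sum is $1$ over each edge and at each inner vertex. Let $\operatorname{Eul}(G)$ be the set of these, and let $w_s(\varepsilon)$ be the sum at $s\in S$. The difference of two Euler structures is an element of $H_1(G,S)$.

A *state* is an Euler structure with values in $\{0,1\}$. Equivalently, it is an orientation of the edges with exactly one head at each inner vertex. Put
$$\widetilde Z(G)=\sum_{\text{states }\varepsilon}\varepsilon\otimes\prod_sx_s^{w_s(\varepsilon)}\ \in\ \mathbb Q[\operatorname{Eul}(G)]\otimes A^{\otimes S},$$
and let $Z(G)\in A^{\otimes S}$ be obtained by forgetting the first factor. The latter is the usual evaluation of a graph in a Frobenius algebra, as in [WW].

**Lemma 4.1.** (1) *The sets $\operatorname{Eul}(G)$ form a local system on $\mathfrak M(X)$, and $\widetilde Z$ is natural on $\mathcal C(X)$.*

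(2) *Suppose $a\in H_*(M^X)$ is supported in weight $r$. On the components of $\mathfrak M(X)$ with $\chi(W,X)=-r$, the class $F(a)=\tau_W(1)/a$ is obtained by evaluating on $Z$ a cocycle of $\mathrm{Fin}_{/X}$ representing $a$.*

*Proof.* (1) Identifying points of $S$ changes nothing. Under a collapse, restriction to the surviving half-edges is a bijection of Euler structures preserving the $w_s$, since the values on a collapsed tree are determined successively from its leaves.

It is also a bijection on the states with all $w_s\le1$, which are the only ones that contribute. Indeed, such a state extends by orienting each tree away from the unique vertex that receives a head from outside, or away from its point of $S$ if there is no such head.

(2) The map $C_*(\mathfrak M(X))\to C^*(M^X)$ given by (G1) is natural in $X$. By (G3) and (4-1), it is the homotopy colimit of the corresponding maps for finite sets $S$.

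On the components considered, the projection to weight $r$ has a connective source and, after the shift by $rd$, a target concentrated in degree zero. As a natural transformation it is therefore determined by its effect on $H_0(\mathfrak M(S))$. On a graph $G$, it multiplies the diagonal classes $x_s+x_{s'}$ of the edges and integrates over the inner vertices. The result is $Z(G)$. ∎

If $X$ consists of $n$ circles, evaluating $v^{\times n}$ on $\widetilde Z$ gives a refinement of $F(v^{\times n})$:
$$\widetilde F\in H^{2n}\bigl(\mathfrak M(X);\mathbb Q[\operatorname{Eul}]\bigr).$$
We show next that additional inputs equal to $b$ detect this refinement.

Fix a closed oriented surface $\Sigma$, a point $*\in\Sigma$, and a nowhere zero vector field on $\Sigma-*$. Let $B$ be a space of configurations of $n$ input points and at least one output point in $\Sigma-*$, all avoiding one further fixed point. Blow up the points, and parametrize the new circles using the vector field. This gives a family of surfaces $U$ and a map $B\to\mathfrak M(X)$. Assume $\chi(U)=-3n$.

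Let $E\to B$ be the bundle whose fibre $U^\circ$ is the complement of the configuration in $\Sigma-*$. Let $H$ be the local system $H_1(U^\circ)$.

**Proposition 4.2.** *There is a map of local systems $\operatorname{Eul}\to H^*$ on $B$, written $\varepsilon\mapsto c_\varepsilon$, with the following properties.*

(1) *We have $c_\varepsilon(h)-c_{\varepsilon'}(h)=\pm\,h\cdot(\varepsilon-\varepsilon')$, where the dot is the intersection number and the sign is fixed.*

(2) *Suppose that $\varepsilon\mapsto c_\varepsilon^{\otimes m}$ takes $\widetilde F$ to a nonzero class in $H^{2n}(B;(H^*)^{\otimes m})$. Then $F(v^{\times n}\times b^{\times m})\ne0$ on the space $B_m$ of configurations with $m$ additional input points in $U^\circ$.*

*Proof.* Consider $\mathcal C(X\sqcup S^1)$, with all points over the new circle placed at its base point. Identifying these points to one inner vertex gives a functor $G\mapsto\bar G$ to $\mathcal C(X)$. On surfaces it caps the new circle. The Euler structures of $\bar G$ are those of $G$ with total weight one on the new circle.

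A morphism $f$ assigns a winding number $k_s$ to each point $s$ over that circle. The formula
$$c(f)(\varepsilon)=\sum_sk_sw_s(\varepsilon)$$
defines a $1$-cocycle $c$ with values in the functions on $\operatorname{Eul}(\bar G)$. Pull it back to $E$, and let $c_\varepsilon$ be its restriction to a fibre, evaluated at $\varepsilon$.

(1) The difference $\varepsilon-\varepsilon'$ has total boundary zero on the new circle. So it defines a class in $H_1(W,X)$, where $W$ contains that circle. The morphism $f$ changes this class by $\pm(c(f)(\varepsilon)-c(f)(\varepsilon'))$ times the circle.

On a surface, pushing a boundary circle along $h$ changes a relative cycle by its intersection number with $h$ times the circle, up to a fixed sign. The circle is nonzero in $H_1(W,X)$ because there is an output. This proves (1).

(2) The class $b$ is represented by the cocycle $f\mapsto(x_s\mapsto k_s)$. Apply Lemma 4.1 and the Alexander–Whitney formula to one state at a time. Only the states of weight one on each of the $m$ new circles contribute, and these are the states of the capped graph. We obtain
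$$F(v^{\times n}\times b^{\times m})=\pm\bigl\langle c^{(1)}\cup\cdots\cup c^{(m)},\widetilde F\bigr\rangle,\tag{4-3}$$
where the bracket is the cup product pairing functions on $\operatorname{Eul}$ with $\mathbb Q[\operatorname{Eul}]$. Here $c^{(j)}$ is pulled back from $E$ by the $j$th new point. Thus the right side is defined on the whole fibre power $E^m_B\supset B_m$, and it transforms by the sign character of $\mathfrak S_m$.

The bundle $E$ has a section, and its fibre has cohomology only in degrees $0$ and $1$. So $H^{2n}(B;(H^*)^{\otimes m})$ is a summand of $H^{2n+m}(E^m_B)$. The component of (4-3) in this summand is the class assumed to be nonzero.

It remains to see that restriction to $B_m$ is injective on the sign part. This is a standard property of configuration spaces (compare [BCT]). Every point of the fat diagonal of $(U^\circ)^m$ is fixed by a transposition, so the compactly supported cohomology of the fat diagonal has no sign part. As $\mathfrak S_m$ preserves the orientation of $(U^\circ)^m$, Poincaré duality shows that restriction is an isomorphism on the sign parts of the fibres. The Serre spectral sequence completes the proof. ∎

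## §5. Pants decompositions and nontrivial operations

Let $\Sigma$ have genus $g\ge2$. Cut it into $n=2g-2$ open pairs of pants along $3g-3$ nonseparating curves, the *cuffs*. Put $*$ on a cuff. Choose an integral $1$-cycle $\gamma$ in $\Sigma-*$ that has nonzero intersection number with every cuff.

In each pair of pants $P$ we place one output point $z$ and one input point $y$. Thus
$$B=\prod_PB_P,\qquad B_P=\{(z,y)\in P\times P: z\ne y\},$$
and $\chi(U)=-3n$.

Identify $P$ with $\mathbb{CP}^1-\{p_1,p_2,p_3\}$, where the $p_i$ are real. The cuff $C_i$, oriented as a boundary of $P$, is the circle of directions at $p_i$. Let $\psi$ be the Möbius map taking $y$ to $0$, $z$ to $\infty$, and the framing at $y$ to the positive direction. It is unique up to a positive factor. Write
$$\psi(p_i)=r_ie^{\sqrt{-1}\varphi_i}.$$
These three numbers, up to a common complex factor, are coordinates on $B_P$, as in the radial slit model of [Bö]. Equation (4-2) defines two open $2$-cells $\Delta_\pm\subset B_P$. We coorient both by $d(\varphi_2-\varphi_1)\wedge d(\varphi_3-\varphi_1)$.

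When the three angles are distinct in every $P$, the surface $U$ has a spine consisting of the input circles, the cuffs, and the radial arcs from $0$ to the $\psi(p_i)$. A cuff has as many edges as vertices. So in any state each cuff is oriented cyclically, and every arc points to its input circle.

The states are therefore indexed by the $2^{3g-3}$ orientations $o$ of the cuffs. We write them as $\varepsilon_{\sigma,o}$, where $\sigma\in\{\pm\}^n$ records the cyclic order of the angles in each $P$.

**Lemma 5.1.** *Let $[\Delta_\sigma]$ be the class dual to $\prod_P\Delta_{\sigma_P}$. On $B$,*
$$\widetilde F=\pm\sum_{\sigma,o}\Bigl(\prod_P\sigma_P\Bigr)[\Delta_\sigma]\otimes\varepsilon_{\sigma,o}.\tag{5-1}$$

*Proof.* Let $J$ consist of a nonempty finite set of angles on each input circle. Let $B_J\subset B$ be the open set where the $\varphi_i$ avoid $J$, and put $S_J=\pi_0(X-J)$. Over $B_J$, cut $U$ along the full rays from $y$ to $z$ at the angles in $J$. The result $G_J$ satisfies $U\simeq X\cup_{S_J}G_J$.

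This gives maps $B_J\to\mathfrak M(S_J)$, natural in $J$. Their homotopy colimit is the map $B\to\mathfrak M(X)$, since the sets $J$ allowed at a given point form a directed set.

Up to homotopy, $G_J$ is the union of the cuffs and the radial arcs. If two arcs start in the same interval of $X-J$, then $\widetilde Z(G_J)=0$, because $x_s^2=0$. Otherwise $\widetilde Z(G_J)$ is $\sum_o\varepsilon_{\sigma,o}$ times the product of the $x_s$ over the intervals containing the angles.

The open sets $(S^1-J)^3$ similarly present $(T^3,\nabla)$, and they induce the identification of the weight three part of (4-1). So the chain map defined by $\widetilde Z$ factors through the chains of $B$ relative to the locus where two angles agree. On the summand indexed by $\sigma$, it is the map induced by the angles, with coefficient $\sum_o\varepsilon_{\sigma,o}$. Pulling back $v^{\times n}$ gives (5-1). ∎

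Let $\ell_z,\ell_y\in H$ be small positive loops around the two points of $P$. Moving one of these points along a loop $\rho$ acts on $H$ by
$$h\mapsto h\pm(h\cdot\rho)\ell,\tag{5-2}$$
where $\ell$ is the loop around that point and the sign is fixed.

**Lemma 5.2.** *There is $\delta=\pm1$ such that $c_\varepsilon(\ell_z)=\delta$ and $c_\varepsilon(\ell_y)=-2\delta$ for all $\varepsilon=\varepsilon_{\sigma,o}$.*

*Proof.* Suppose $\varphi_j-\varphi_i$ increases through $0$ while $r_i<r_j$. The spine changes by sliding the head of arc $j$ along arc $i$, around $C_i$, and back. By the vertex equations, sliding a half-edge of value $1$ along a path changes the Euler structure by that path, up to a fixed sign. So parallel transport takes $\varepsilon_{\sigma,o}$ to $\varepsilon_{\sigma',o}+\kappa C_i$, for a fixed $\kappa=\pm1$.

All our states thus differ, after transport, by sums of cuffs. By Proposition 4.2(1), they give the same values on $\ell_z$ and on $\ell_y$.

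Let $T$ be the monodromy when $y$ runs along a small positive circle about $p_i$. Then $r_i$ is the smallest radius and $\varphi_i$ increases by $2\pi$ relative to the other angles. Hence $T\varepsilon-\varepsilon=-2\kappa C_i$.

If $z$ runs along that circle instead, then $r_i$ is the largest radius and $\varphi_i$ decreases by $2\pi$. Hence $T\varepsilon-\varepsilon=-\kappa(C_j+C_k)$, where $\{i,j,k\}=\{1,2,3\}$.

The intersection numbers of these two classes with $\gamma$ are $-2\kappa(\gamma\cdot C_i)$ and $\kappa(\gamma\cdot C_i)$. Now $c_{T\varepsilon}(T\gamma)=c_\varepsilon(\gamma)$. By (5-2) and Proposition 4.2(1), this says
$$(\gamma\cdot C_i)\,c_\varepsilon(\ell)=\pm\,\gamma\cdot(T\varepsilon-\varepsilon),$$
with the same sign in both cases. Divide by $\gamma\cdot C_i$. ∎

Let $I_1,I_2,I_3$ be the three real arcs of $P$, cyclically oriented, with $I_j$ opposite to $p_j$. Let $Q_\pm$ be the two closed hemispheres with the $p_i$ removed.

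**Lemma 5.3.** *The cells $\Delta_\pm$ are closed in $P\times P$. For a suitable labelling of the hemispheres, $\Delta_\pm\subset Q_\pm\times Q_\mp$. Their Borel–Moore classes in these products are both equal to $I_1\times I_2-I_2\times I_1$, up to one common sign.*

*Proof.* On $\Delta_\pm$ the origin lies inside the triangle with vertices $\psi(p_i)$. So its circumcircle separates $0$ from $\infty$, which means that $y$ and $z$ lie in opposite hemispheres.

On $\Delta_+$, the point $z$ is determined by the shape of this triangle. It extends to a continuous function of $(r_1:r_2:r_3)$ on the closed simplex, equal to $p_k$ exactly at the $k$th vertex. The same holds for $y$ as a function of $(r_1^{-1}:r_2^{-1}:r_3^{-1})$.

Thus $\Delta_+$ is the interior of a hexagon whose sides lie alternately in the loci $z=p_k$ and $y=p_i$. In particular it is closed in $P\times P$. The corner $r_i\ll r_j\ll r_k$ maps to $(p_k,p_i)$.

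The group $H_2^{BM}(Q_+\times Q_-)=H_1^{BM}(Q_+)\otimes H_1^{BM}(Q_-)$ injects into the span of the $p_k\otimes p_i$ by $\partial\otimes\partial$. The image of the hexagon is the alternating sum of its corners, $\pm\sum\operatorname{sgn}(ijk)\,p_k\otimes p_i$. Up to sign, this is also the image of $I_1\times I_2-I_2\times I_1$.

Complex conjugation preserves the orientation of $P\times P$ and the coorienting form. It takes $\Delta_+$ to $\Delta_-$ and fixes each $I_i\times I_j$ pointwise. So the two signs agree. ∎

*Proof of Theorem C.* We construct a twisted cycle on which (5-1) is nonzero.

Let $\mathcal O$ be the power series ring over $\mathbb Q$ in the $2n$ classes $\ell_z,\ell_y$. By (5-2), monodromy multiplies the element $e^\gamma$ of the completed symmetric algebra $\widehat{\operatorname{Sym}}\,H$ by factors $\exp(\pm(\gamma\cdot\rho)\ell)$. These factors define a rank one $\mathcal O$-local system $\mathcal L$ on $\prod_P(P\times P)$, which is an external tensor product. Over $B$, the element $e^\gamma$ gives a map $\mathcal L\to\widehat{\operatorname{Sym}}\,H$.

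Trivialize the factors of $\mathcal L$ over $Q_\pm$ by parallel transport from the base point. Along $I_j$, a coefficient in the trivialization over $Q_+$ is converted to one over $Q_-$ by the factor
$$\lambda_j=e^{k_j\ell_z}\ \text{ for the point } z,\qquad\nu_j=e^{k_j\ell_y}\ \text{ for the point } y.$$
We can choose the same integers $k_j$ for both points. They are distinct, since their differences are the numbers $\pm\gamma\cdot C_i$.

Consider the three edges that join a point of $Q_-$ to a point of $Q_+$ across the arcs $I_j$. Taking indices modulo $3$, give them the coefficients
$$u_j=\lambda_{j+1}-\lambda_{j+2},\qquad u'_j=\nu_j^{-1}\bigl(\nu_{j+1}^{-1}-\nu_{j+2}^{-1}\bigr)$$
in the trivialization over $Q_+$. Since $\sum u_j=\sum\lambda_ju_j=0$ and $\sum u'_j=\sum\nu_ju'_j=0$, these are twisted $1$-cycles for $z$ and for $y$. They are multiples of the classical Pochhammer cycles.

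The obstruction to lifting $u\times u'$ from $P\times P$ to $B_P$ lies in
$$H_2(P\times P,B_P;\mathcal L)\cong H_0(P;\mathcal L|_{\text{diagonal}}).$$
This group is killed by $\lambda_1\nu_1-\lambda_2\nu_2$. So $(\lambda_1\nu_1-\lambda_2\nu_2)\,u\times u'$ lifts. Let $\eta\in H_{2n}(B;\mathcal L)$ be the product over all $P$ of such lifts.

Pair $\widehat{\operatorname{Sym}}\,H$ with $\operatorname{Eul}$ through the ring maps to $\mathbb Q[[t]]$ given by $h\mapsto t\,c_\varepsilon(h)$. We compute $\langle\widetilde F,\eta\rangle$ from (5-1). By Lemma 5.3, the intersections may be computed in $\prod_P(P\times P)$. By Lemma 5.2, every state in (5-1) specializes the coefficients to
$$\lambda_j=e^{\delta k_jt},\qquad\nu_j=\lambda_j^{-2}.$$
Put $V_P=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1)$. Up to a common sign, the intersection numbers of $u\times u'$ with $\Delta_+$ and with $\Delta_-$ are
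$$u_1\nu_2u_2'-u_2\nu_1u_1'=V_P,\qquad\lambda_1u_1u_2'-\lambda_2u_2u_1'=-\lambda_1\lambda_2\lambda_3V_P.$$

The minus sign here cancels the sign $\sigma_P$ in (5-1). Also, each of our generators of $\mathcal L$ maps to an exponential, so it pairs with any Euler structure to give a series with constant term $1$. All the terms of (5-1) therefore have the same leading coefficient, and
$$\langle\widetilde F,\eta\rangle=\pm\bigl(2^{\,n+3g-3}+O(t)\bigr)\prod_P\bigl(\lambda_1^{-1}-\lambda_2^{-1}\bigr)V_P.$$
As the $k_j$ are distinct, this series has order exactly $4n$.

Its coefficient of $t^{4n}$ pairs the image of $\widetilde F$ under $\varepsilon\mapsto c_\varepsilon^{\otimes4n}$ with a class in $H_{2n}(B;\operatorname{Sym}^{4n}H)$. By Proposition 4.2(2),
$$F(v^{\times n}\times b^{\times4n})\ne0\quad\text{in }H^{6n}(B_{4n}).$$

The space $B_{4n}$ parametrizes surfaces of genus $g$ with $5n$ inputs and $n$ outputs. Push a homology class detecting this cohomology class forward to $\alpha\in H_{6n}(\Gamma_{g,5n+n})$. Then
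$$\operatorname{aug}\mu_\alpha(v^{\times n}\times b^{\times4n})\ne0.$$
Clearing denominators gives the integral statement. ∎
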